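\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[letterpaper,hscale=0.78,vscale=0.78]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\Gm}{\mathbf{G}_{\mathrm{m}}}
\newcommand{\kbar}{\overline{k}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\Qbar}{\overline{\mathbf{Q}}}
\newcommand{\kabar}{\overline{\kappa}}
\newcommand{\ob}{\mathit{ob}}
\newcommand{\Pgen}{P_{\mathrm{gen}}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
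\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\SL}{SL}

\title{On tori, products, and the elementary obstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $X$ be a smooth geometrically integral variety over a field~$k$. A rational point of~$X$, or merely a $0$-cycle of degree~$1$, gives rise to a Galois-equivariant retraction of $\kbar(X)^\star$ onto~$\kbar^\star$. The class $\ob(X)$ which measures the failure of such a retraction to exist is the elementary obstruction of Colliot-Th\'el\`ene and Sansuc~\cite{cts}. Borovoi, Colliot-Th\'el\`ene, and Skorobogatov~\cite{bcs} showed that it governs the existence of rational points on large classes of homogeneous spaces. Wittenberg~\cite{wit} compared it with the generic period $\Pgen(X)$, which equals~$1$ when the Albanese torsors of all dense open subsets of~$X$ are trivial. For proper~$X$, he proved that $\Pgen(X)=1$ implies $\ob(X)=0$. He proved the converse over $p$-adic fields, over real closed fields and, granting the finiteness of Tate--Shafarevich groups, over number fields. He also showed that $\ob(X)$ always vanishes over a field of dimension~$\leq 1$.

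The condition $\Pgen(X)=1$ has good formal properties, and three questions have been raised as to whether the condition $\ob(X)=0$ has them too. The first, from~\cite{bcs}, is whether it survives an extension of the ground field. Esnault and Wittenberg~\cite{ew} showed that it does not. The second is whether it is preserved by products and by Weil restrictions. Wouters~\cite{wou} showed that it is, under hypotheses on the geometric Picard groups. The third, from \cite[Remark~2.6]{wit}, is whether it can be checked one open subset at a time: if
\begin{equation}
\label{units}
0 \longrightarrow \kbar^\star \longrightarrow \kbar[U]^\star \longrightarrow \kbar[U]^\star/\kbar^\star \longrightarrow 0
\end{equation}
splits equivariantly for every dense open $U \subseteq X$, does $\ob(X)$ vanish? This amounts to asking whether the elementary obstruction is accounted for by the rational maps from~$X$ to torsors under tori.

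The purpose of this paper is to answer the second and third questions. Both answers are negative, already for curves of genus~$1$ over fields of characteristic~$0$ and cohomological dimension~$2$. By Wittenberg's theorem on fields of dimension~$\leq 1$, no smaller cohomological dimension is possible.

Over $\C((s))((t))$, we exhibit for each~$n$ two curves $X$ and~$Y$ such that $\ob(X)=\ob(Y)=0$ while $\ob(X \times Y)$ has order~$n$ (Theorem~\ref{thproduct}). From them we obtain a surface whose elementary obstruction vanishes, but whose Weil restriction along a quadratic extension has a nonzero one (Corollary~\ref{corweil}).

For the third question we prove that the elementary obstruction escapes not only tori but all rationally connected varieties. We construct a field~$k$ and a curve~$C$ with $\ob(C)\neq 0$ such that every rationally connected $k$-variety with a $k(C)$-point has a $k$-point (Theorem~\ref{thopen}). The genus of~$C$ can be any positive integer other than~$2$. All the sequences~(\ref{units}) then split. Moreover, every finite embedding problem arising from $\Gal(\overline{k(C)}/k(C)) \to \Gal(\kbar/k)$ has a weak solution, although the fundamental exact sequence of~$C$ has no section (Corollary~\ref{coropen}). This contrasts with the case of $p$-adic fields, where Choi~\cite{choi} has shown that the geometrically abelian fundamental group of one suitable open subset detects whether $\Pgen(X)=1$.

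Several ingredients come from earlier work. The Baer sum of the two curves of Theorem~\ref{thproduct} is a torsor of the kind used by Lang and Tate~\cite{lt} to separate period from index. The idea of testing the elementary obstruction on a curve of genus~$1$ over $\C((s))$ is that of~\cite{ew}. The field of Theorem~\ref{thopen} is an infinite tower of function fields, in the manner of Merkurjev~\cite{mer} and of Colliot-Th\'el\`ene and Madore~\cite{ctm}. The relations between the elementary obstruction, sections, and divisibility in Weil--Ch\^atelet groups are due to Harari and Szamuely~\cite{hs} and to Esnault and Wittenberg~\cite{ew}. Theorem~\ref{thopen} rests on the difference between a divisible element and an element of a divisible subgroup; for this difference over number fields, see~\cite{cs}. What we add is a way of keeping track of it along the tower, by embedding the whole tower into a Laurent series field which is chosen only after a hypothetical retraction has been given.

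The scope of these results is limited. They settle the two remaining formal questions, but neither of our fields is finitely generated. We make no progress on the main arithmetical problem behind the subject, which is whether cohomological obstructions decide the existence of $0$-cycles of degree~$1$ over number fields.

\bigskip
\emph{Notation.}
All fields have characteristic~$0$, except for one finite field in the proof of Lemma~\ref{lemfrob}. We write $\kbar$ for an algebraic closure of~$k$ and set $\Gamma_k=\Gal(\kbar/k)$. If $X$ is a $k$-variety, then $X_K=X \otimes_k K$ and $\overline{X}=X_{\kbar}$. If $X$ is smooth and geometrically integral, $\ob(X) \in \Ext^1_{\Gamma_k}(\kbar(X)^\star/\kbar^\star,\kbar^\star)$ is the class of the extension $\kbar(X)^\star$. Curves are smooth, proper, and geometrically connected. A \emph{rationally connected variety} is a smooth geometrically integral variety, not necessarily proper, whose smooth compactifications become rationally connected over~$\kbar$. If $K/k$ is a regular extension, $K\kbar$ denotes the field $K \otimes_k \kbar$, on which $\Gamma_k$ acts.

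\section{Retractions and field extensions}
\label{secretr}

Let $X$ be a smooth geometrically integral variety over~$k$ and let $m \geq 1$. One has $m\,\ob(X)=0$ if and only if the $m$-th power map of~$\kbar^\star$ extends to a $\Gamma_k$-equivariant homomorphism $\kbar(X)^\star \to \kbar^\star$. The following standard facts will be used freely.
\begin{enumerate}
\item[(a)] If $m\,\ob(X)=0$, then $m\,\ob(X_L)=0$ for every algebraic extension $L/k$, and $m\,\ob(Y)=0$ for every smooth variety~$Y$ dominated by~$X$.
\item[(b)] If $\ob(X_L)=0$ for a finite extension $L/k$, then $[L:k]\,\ob(X)=0$.
\item[(c)] If $m\,\ob(X)=0$, then $m$ kills the kernel of $\Br(k) \to \Br(k(X))$.
\item[(d)] If $X(k)\neq\varnothing$, then $\ob(X)=0$.
\end{enumerate}
The first is immediate. For~(b), take the product of the conjugates of a retraction. For~(c), note that $H^2(\Gamma_k,\kbar(X)^\star)$ injects into $\Br(k(X))$ by Hilbert's Theorem~90. For~(d), see \cite[Proposition~2.2.2]{cts}.

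We say that a regular extension $K/k$, not necessarily of finite type, \emph{admits a retraction} if the inclusion $\kbar^\star \subseteq (K\kbar)^\star$ has a $\Gamma_k$-equivariant retraction. Thus $\ob(X)=0$ means that $k(X)/k$ admits a retraction. The next two lemmas let us prove this by finding a point of~$X$ in a field of power series.

\begin{lemma}
\label{lempoint}
Let $K/k$ be a regular extension which admits a retraction. If $\ob(X_K)=0$, for instance if $X(K)\neq\varnothing$, then $\ob(X)=0$.
\end{lemma}

\begin{proof}
Let $r \colon \Kbar(X)^\star \to \Kbar^\star$ be a $\Gamma_K$-equivariant retraction. The elements of $\kbar(X)^\star$ are fixed by $\Gal(\Kbar/K\kbar)$, so $r$ maps them into $(K\kbar)^\star$. The resulting map $\kbar(X)^\star \to (K\kbar)^\star$ is the identity on~$\kbar^\star$, and it is $\Gamma_k$-equivariant because $\Gamma_K \to \Gamma_k$ is onto. Compose it with a retraction of $(K\kbar)^\star$ onto~$\kbar^\star$.
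\end{proof}

\begin{lemma}
\label{lemhensel}
Let $K/k$ be a regular extension. Assume that $K$ is henselian for a valuation, of any rank, with residue characteristic~$0$. Let $W \subseteq (K\kbar)^\star$ be the group of units congruent to~$1$ modulo the maximal ideal, and let $W_0=W \cap \kbar^\star$. If the inclusion $\kbar^\star/W_0 \subseteq (K\kbar)^\star/W$ has a $\Gamma_k$-equivariant retraction, then $K/k$ admits a retraction.
\end{lemma}

\begin{proof}
The valuation extends uniquely to $K\kbar$, so $W$ is stable under~$\Gamma_k$. By Hensel's lemma, $W$ is uniquely divisible. So is~$W_0$, since a root of an element of~$\kbar$ lies in~$\kbar$. Discrete representations of~$\Gamma_k$ over~$\Q$ are semisimple, hence $W_0$ is an injective discrete $\Gamma_k$-module, and there is an equivariant retraction $(K\kbar)^\star \to W_0$. Together with the retraction of the hypothesis, it defines an equivariant map
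$$
(K\kbar)^\star \longrightarrow W_0 \times \kbar^\star/W_0
$$
whose restriction to~$\kbar^\star$ is bijective. Composing with the inverse of this restriction proves the lemma.
\end{proof}

We now record two cases in which products behave well. The argument for the first is the one which underlies~\cite{wou}.

\begin{proposition}
\label{propgood}
Let $X$ and $Y$ be smooth proper geometrically integral $k$-varieties with $\ob(X)=\ob(Y)=0$. Then $\ob(X \times_k Y)=0$ in each of the following cases:
\begin{enumerate}
\item[(i)] the natural map $\Pic(\overline{X}) \oplus \Pic(\overline{Y}) \to \Pic(\overline{X}\times\overline{Y})$ is bijective;
\item[(ii)] $\ob(Y_{k(X)})=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \cite[Proposition~2.2.4]{cts}, the class $\ob(X)$ vanishes if and only if the class $e(X)$ of
$$
0 \longrightarrow \kbar^\star \longrightarrow \kbar(X)^\star \longrightarrow \Div(\overline{X}) \longrightarrow \Pic(\overline{X}) \longrightarrow 0
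$$
in $\Ext^2_{\Gamma_k}(\Pic(\overline{X}),\kbar^\star)$ vanishes. The two projections induce morphisms between these sequences which are the identity on~$\kbar^\star$. The pullbacks of $e(X \times_k Y)$ to $\Pic(\overline{X})$ and to $\Pic(\overline{Y})$ are therefore $e(X)$ and~$e(Y)$. This settles case~(i).

In case~(ii), let $K=k(X)$. The generic point of~$X$ defines a morphism $Y_K \to (X \times_k Y)_K$, so that $\ob((X \times_k Y)_K)=0$ by \cite[Lemma~3.1.2]{wit}. As $K/k$ admits a retraction, Lemma~\ref{lempoint} applies.
\end{proof}

Condition~(ii) holds whenever $\Pgen(Y)=1$ (see the proof of \cite[Corollary~3.2.3]{wit}). A counterexample thus requires two varieties with nontrivial generic periods whose Albanese varieties have a common geometric isogeny factor.

\section{Products and Weil restrictions}
\label{secproduct}

Our goal in this section is the following theorem.

\begin{theorem}
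\label{thproduct}
Let $k=\C((s))((t))$ and $n \geq 2$. There exist curves $X$ and~$Y$ of genus~$1$ over~$k$ such that $\ob(X)=\ob(Y)=0$ and such that $\ob(X \times_k Y)$ has order~$n$. Moreover, an element of order~$n$ of $\Br(k)$ vanishes over the function field of $X \times_k Y$.
\end{theorem}

\subsection{Two torsors under a Tate curve}
\label{subsectate}

Let $\kappa=\C((s))$, so that $k=\kappa((t))$. The field~$\kbar$ is the union of the fields $k(s^{1/m},t^{1/m})$. Let $E$ be the Tate curve over~$\kappa$ with parameter~$s^n$. For any complete discretely valued extension~$K_0$ of~$\kappa$, there is a Galois-equivariant isomorphism
\begin{equation}
\label{tate}
\overline{K_0}^{\,\star}/s^{n\Z} \simeq E(\overline{K_0}),
\end{equation}
compatible with enlarging~$K_0$ (see \cite[IV, A.1.1]{serreab}). Here the valuation of~$K_0$ must extend the $s$-adic one; in particular (\ref{tate}) is not available over~$k$ itself.

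Fix a primitive $n$-th root of unity $\zeta \in \C$. The classes of $\zeta$ and of~$s$ are $\kappa$-points of~$E$ and form a basis of~$E[n]$. Let $\iota,\iota' \colon \mu_n \to E[n]$ be the homomorphisms which send~$\zeta$ to the class of~$\zeta$ and to the class of~$s$, respectively. Viewing $s$ and~$t$ as elements of $H^1(k,\mu_n)$, put
$$
\xi_X=\iota'_*(s), \qquad \xi_Y=\iota_*(t) \qquad \text{in } H^1(k,E[n]).
$$
We define $X$ and~$Y$ to be the $k$-torsors under~$E$ whose classes are the images of $\xi_X$ and~$\xi_Y$ in $H^1(k,E)$.

\begin{lemma}
\label{lemX}
One has $\ob(X)=0$.
\end{lemma}

\begin{proof}
The curve~$X$ comes from a curve~$X_0$ over~$\kappa$. Since $\kappa$ has dimension~$\leq 1$, there is a $\Gamma_\kappa$-equivariant retraction $r \colon \kabar(X_0)^\star \to \kabar^\star$, by \cite[Theorem~3.4.1]{wit}. Let $K=\kappa(X_0)((t))$, with the $t$-adic valuation. Then $X(K)\neq\varnothing$. The extension $K/k$ is regular, because
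$$
K \otimes_k k(s^{1/m},t^{1/m})=\kappa(s^{1/m})(X_0)((t^{1/m}))
$$
is a field for every~$m$.

Fix a compatible system of roots of~$t$. In the notation of Lemma~\ref{lemhensel}, every element of $(K\kbar)^\star/W$ can be written uniquely as $ft^a$ with $f \in \kabar(X_0)^\star$ and $a \in \Q$. It lies in $\kbar^\star/W_0$ exactly when $f \in \kabar^\star$. The map $ft^a \mapsto r(f)t^a$ is thus a retraction. It is equivariant, because $\Gamma_k$ multiplies $t^a$ by roots of unity and $r$ fixes these. We conclude by Lemmas~\ref{lemhensel} and~\ref{lempoint}.
\end{proof}

\begin{lemma}
\label{lemY}
One has $\ob(Y)=0$.
\end{lemma}

\begin{proof}
Let $u$ and $\pi$ be new variables, and set $K_0=\C((u))((s))$ and $K=K_0((\pi))$. We embed $k=\kappa((t))$ into~$K$ by the substitution
$$
t=u\pi^n.
$$

Let us first check that $Y(K)\neq\varnothing$. The elements $t$ and~$u$ have the same class in $H^1(K,\mu_n)$, so it suffices to see that the map $H^1(K_0,\mu_n) \to H^1(K_0,E)$ induced by~$\iota$ is zero. By~(\ref{tate}) this map factors through $H^1(K_0,\Gm)$, which vanishes.

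The field~$K$ is henselian for its natural valuation~$v$ of rank~$3$, with residue field~$\C$. The value group is free on $v(u)$, $v(s)$, $v(\pi)$, and therefore also on $v(s)$, $v(t)$, $v(\pi)$. It follows that $K \otimes_k k(s^{1/m},t^{1/m})$ is a totally ramified field extension of~$K$ for every~$m$. Hence $K/k$ is regular, and $K\kbar$ has residue field~$\C$ and value group
$$
\Q v(s) \oplus \Q v(t) \oplus \Z v(\pi)=v(\kbar^\star) \oplus \Z v(\pi).
$$
In the notation of Lemma~\ref{lemhensel}, we deduce that
$$
(K\kbar)^\star/W = \kbar^\star/W_0 \times \pi^{\Z}.
$$
As $\pi$ is fixed by~$\Gamma_k$, this is a decomposition of Galois modules. Lemmas~\ref{lemhensel} and~\ref{lempoint} now give $\ob(Y)=0$.
\end{proof}

We shall also need the isotropy of the Kummer image, which is classical (see for instance \cite[\S4]{pr}). We recall the argument.

\begin{lemma}
\label{lemisotropic}
Let $A$ be an elliptic curve over a field~$F$ and let $\delta \colon A(F) \to H^1(F,A[n])$ be the boundary map. For $P,Q \in A(F)$, the cup product $\delta(P) \cup \delta(Q) \in H^2(F,\mu_n)$ with respect to the Weil pairing is zero.
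\end{lemma}

\begin{proof}
Let $G$ be the extension of~$A$ by~$\Gm$ attached to~$P$ by the Barsotti--Weil formula. Up to a sign, cup product with $\delta(P)$ is the boundary map of the exact sequence $0 \to \mu_n \to G[n] \to A[n] \to 0$. By Hilbert's Theorem~90, the point~$Q$ lifts to $G(F)$. Therefore $\delta(Q)$ lifts to $H^1(F,G[n])$, and its boundary vanishes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thproduct}]
The Weil pairing of $\iota'(\zeta)$ and $\iota(\zeta)$ is a primitive $n$-th root of unity. Hence $\alpha=\xi_X \cup \xi_Y \in \Br(k)$ is the class of a cyclic algebra $(s,t)$ of degree~$n$. Its residue at $t=0$ generates $\kappa^\star/\kappa^{\star n}$, so $\alpha$ has order~$n$.

Let $F=k(X \times_k Y)$. Both torsors have $F$-points, so the restrictions of $\xi_X$ and~$\xi_Y$ to~$F$ lie in the image of $E(F)$. By Lemma~\ref{lemisotropic}, the class~$\alpha$ vanishes in $\Br(F)$. The order of $\ob(X \times_k Y)$ is therefore a multiple of~$n$, by~\S\ref{secretr}(c).

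Lemmas~\ref{lemX} and~\ref{lemY} show that $\ob(X)=\ob(Y)=0$. Finally, $Y$ has a point over $L=k(t^{1/n})$, so Proposition~\ref{propgood}(ii) applies over~$L$ and gives $\ob((X \times_k Y)_L)=0$. By~\S\ref{secretr}(b), the order of $\ob(X \times_k Y)$ divides~$n$.
\end{proof}

\begin{remark}
By Proposition~\ref{propgood}(ii), these curves satisfy $\ob(Y)=0$ and $\ob(Y_{k(X)})\neq 0$. Theorem~\ref{thproduct} thus implies the result of~\cite{ew} that the vanishing of the elementary obstruction can be destroyed by an extension of scalars.
\end{remark}

\subsection{Weil restrictions}

\begin{corollary}
\label{corweil}
Let $L=\C((s))((t))$ and $k=\C((s^2))((t))$, and let $n \geq 2$. There exists a torsor~$Z$ under an abelian surface over~$L$ such that $\ob(Z)=0$ and such that the order of $\ob(R_{L/k}Z)$ is a multiple of~$n$.
\end{corollary}

\begin{proof}
For any uniformiser~$\varpi$ of $\kappa=\C((s))$ we have $\kappa=\C((\varpi))$. The construction of \S\ref{subsectate}, carried out with $\varpi$ in place of~$s$, yields a Tate curve~$E_\varpi$ and two $L$-torsors $X_\varpi$, $Y_\varpi$ under it. The nontrivial element~$\sigma$ of $\Gal(L/k)$ sends $s$ to~$-s$ and fixes $\C$ and~$t$. The conjugates of $X_\varpi$ and~$Y_\varpi$ by~$\sigma$ are therefore $X_{\sigma(\varpi)}$ and~$Y_{\sigma(\varpi)}$. Let
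$$
\varpi=s^2+s, \qquad \varpi'=\sigma(\varpi)=s^2-s, \qquad Z=X_\varpi \times_L Y_{\varpi'}.
$$

Two Tate curves are geometrically isogenous only if a positive power of the parameter of one equals a positive power of the parameter of the other (\cite[IV, A.1.1]{serreab}). This is not so for $\varpi^n$ and~$\varpi'^{\,n}$. Hence there is no nonzero homomorphism from $E_\varpi$ to~$E_{\varpi'}$ over~$\kabar$, nor over~$\overline{L}$. For a product of two curves, the cokernel of the injective map in Proposition~\ref{propgood}(i) is the group of homomorphisms between their Jacobians. That proposition therefore gives $\ob(Z)=0$.

On the other hand,
$$
(R_{L/k}Z)_L \simeq X_\varpi \times_L Y_{\varpi'} \times_L X_{\varpi'} \times_L Y_\varpi
$$
dominates $X_\varpi \times_L Y_\varpi$, whose elementary obstruction has order~$n$. We conclude by~\S\ref{secretr}(a).
\end{proof}

\section{Open subsets, rationally connected varieties, and sections}
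\label{secopen}

We turn to the question of \cite[Remark~2.6]{wit}. The main result of this section is the following.

\begin{theorem}
\label{thopen}
Let $g \geq 1$ be an integer different from~$2$. There exist a countable field~$k$ of characteristic~$0$ and cohomological dimension~$2$, and a curve~$C$ of genus~$g$ over~$k$, such that:
\begin{enumerate}
\item[(i)] every rationally connected $k$-variety which has a $k(C)$-point has a $k$-point;
\item[(ii)] $\ob(C)\neq 0$, and the projection $\pi_1(C) \to \Gamma_k$ has no continuous section.
\end{enumerate}
\end{theorem}

\begin{corollary}
\label{coropen}
Although it satisfies~\textup{(ii)}, the curve~$C$ of Theorem~\ref{thopen} has the following two properties.
\begin{enumerate}
\item[(1)] For every dense open subset $U \subseteq C$, the sequence of Galois modules~\textup{(\ref{units})} splits.
\item[(2)] Let $M/k(C)$ be a finite Galois extension and let $L$ be the algebraic closure of~$k$ in~$M$. Then $\Gamma_k \to \Gal(L/k)$ lifts to a continuous homomorphism $\Gamma_k \to \Gal(M/k(C))$.
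\end{enumerate}
\end{corollary}

\begin{proof}
By \cite[Lemma~2.4.4]{sko}, there is a morphism from~$U$ to a torsor~$T$ under a torus such that (\ref{units}) splits if and only if $T(k)\neq\varnothing$. The variety~$T$ is rationally connected and has a $k(C)$-point. This proves~(1).

For~(2), embed $G=\Gal(M/k(C))$ into some~$\SL_N$ and let $V=(\SL_N \times_k \Spec L)/G$, where $G$ acts diagonally. Over~$\kbar$, this is the quotient of~$\SL_N$ by a finite subgroup, so $V$ is rationally connected. Let $K/k$ be a field extension. A $K$-point of~$V$ is the same as a $G$-torsor over~$K$ endowed with equivariant maps to $\SL_N$ and to~$\Spec L$. The first map always exists, since $H^1(K,\SL_N)$ is trivial. Hence $V(K)\neq\varnothing$ if and only if $\Gamma_K \to \Gal(L/k)$ lifts to~$G$. This holds for $K=k(C)$, and therefore for $K=k$.
\end{proof}

The rest of the paper is taken up by the proof of Theorem~\ref{thopen}.

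\subsection{Divisibility in Weil--Ch\^atelet groups}

The following lemma is a special case of results of \cite{hs} and~\cite{ew}. We include a proof.

\begin{lemma}
\label{lemchain}
Let $X$ be a torsor under an elliptic curve~$E$ over a field~$k$, and let $p$ be a prime number. Assume that $\ob(X)=0$, or that $\pi_1(X) \to \Gamma_k$ has a continuous section. Then there is a class $\eta \in H^1(k,E)$, divisible by every power of~$p$, such that $p\eta=[X]$.
\end{lemma}

\begin{proof}
Let $N_j$ be the largest unramified abelian extension of~$\kbar(X)$ of exponent dividing~$p^j$. Once $\overline{X}$ is identified with~$\overline{E}$, it is the extension given by multiplication by~$p^j$. The union~$N$ of the~$N_j$ is Galois over~$k(X)$. We claim that $\Gal(N/k(X)) \to \Gamma_k$ has a continuous section. Under the second assumption this is clear.

Under the first, let $r \colon \kbar(X)^\star \to \kbar^\star$ be an equivariant retraction. Let $B$ be the group of those elements of an algebraic closure of~$k(X)$ whose $p^j$-th power lies in $\kbar(X)^\star$ for some~$j$, and let $N'=\kbar(X)(B)$. This field contains~$N$ and is Galois over~$k(X)$. By Kummer theory, $\tau \mapsto (b \mapsto \tau(b)/b)$ is an isomorphism
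$$
\Gal(N'/\kbar(X)) \simeq \Hom(B/\kbar(X)^\star,\kbar^\star).
$$
Since $\kbar^\star$ is divisible, $r$ extends to a homomorphism of abstract groups $\rho \colon B \to \kbar^\star$. For $\sigma \in \Gal(N'/k(X))$, the formula
$$
c_\sigma(b)=\sigma^{-1}(\rho(\sigma b))/\rho(b)
$$
defines an element~$c_\sigma$ of $\Hom(B/\kbar(X)^\star,\kbar^\star)$. For $\tau \in \Gal(N'/\kbar(X))$ we have $c_{\sigma\tau}(b)=c_\sigma(b)\,\tau(b)/b$. Each element of~$\Gamma_k$ therefore has exactly one lift~$\sigma$ with $c_\sigma=1$. These lifts are the automorphisms which commute with~$\rho$, so they form a closed subgroup. The claim follows.

The subfield of~$N_j$ fixed by the image of the section is the function field of a curve~$X_j$ over~$k$, with $\kbar(X_j)=N_j$. We have $X_0=X$, and there are morphisms $X_{j+1} \to X_j$ which over~$\kbar$ are isomorphic to multiplication by~$p$. The induced isogeny of Jacobians has the $p$-torsion subgroup as its kernel, so it is $p$ times a $k$-isomorphism. These isomorphisms make each~$X_j$ a torsor under~$E$, in such a way that $p[X_{j+1}]=[X_j]$. Take $\eta=[X_1]$.
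\end{proof}

We next produce fields of cohomological dimension~$\leq 2$ over which such a class~$\eta$ has to be unramified.

\begin{lemma}
\label{lemfrob}
Let $E$ be an elliptic curve over a number field~$\kappa \subset \Qbar$ and let $p$ be a prime number.
\begin{enumerate}
\item[(i)] The natural map $H^1(\Qbar((w)),E[p]) \to H^1(\Qbar((w)),E)$ is injective.
\item[(ii)] There is a subfield $\kappa' \subset \Qbar$, containing~$\kappa$ and of cohomological dimension~$1$, with the following property: every element of $H^1(\kappa'((w)),E)$ which has $p$-power order and is divisible by every power of~$p$ vanishes over~$\Qbar((w))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Lambda$ be a henselian discretely valued field containing~$\Qbar$ and with residue field~$\Qbar$. By Hensel's lemma the group $E(\Lambda)$ is divisible. This gives~(i). It also identifies the $p$-primary part of $H^1(\Lambda,E)$ with
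$$
H^1(\Lambda,E[p^\infty])=\Hom(\Z_p(1),E[p^\infty]),
$$
where homomorphisms are understood to be continuous.

Choose a finite place of~$\kappa$, not above~$p$, at which $E$ has good reduction. Let $q$ be the cardinality of its residue field, let $\varphi \in \Gamma_\kappa$ be a lift of the Frobenius automorphism to a decomposition group, and let $\kappa'$ be the fixed field of~$\varphi$. The group $\Gamma_{\kappa'}$ is procyclic and surjects onto~$\widehat{\Z}$. It is thus isomorphic to~$\widehat{\Z}$, which has cohomological dimension~$1$.

Take for~$\Lambda$ the maximal unramified extension of $\kappa'((w))$, which is a subfield of~$\Qbar((w))$. The $p$-primary part of $H^1(\kappa'((w)),E)$ restricts into the group
$$
\Hom(\Z_p(1),E[p^\infty])^{\varphi} \simeq \{x \in E[p^\infty] \,;\, \varphi(x)=qx\}.
$$
By reduction, this group embeds into the kernel of the endomorphism $\mathrm{Frob}-q$ of the reduced curve. That endomorphism is nonzero, as $\mathrm{Frob}$ has degree~$q$ and multiplication by~$q$ has degree~$q^2$. The group is therefore finite, say of exponent~$p^a$. An element as in~(ii) is $p^a$ times an element of $p$-power order, so it vanishes over~$\Lambda$.
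\end{proof}

\subsection{Embeddings into Laurent series fields}

\begin{lemma}
\label{lemgeneric}
Let $\Omega$ be a field of Laurent series in one variable, let $F \subset \Omega$ be a countable subfield, and let $V$ be a smooth geometrically integral $F$-variety with $V(\Omega)\neq\varnothing$. Then the inclusion $F \subset \Omega$ extends to an embedding of $F(V)$ into~$\Omega$.
\end{lemma}

\begin{proof}
Choose an \'etale $F$-morphism to~$\mathbf{A}^d$ from an open subset of~$V$ which has an $\Omega$-point. By the implicit function theorem, its image on $\Omega$-points contains a product of balls. As balls are uncountable, this product contains a point whose coordinates are algebraically independent over~$F$. Any $\Omega$-point of~$V$ above it factors through the generic point of~$V$.
\end{proof}

\begin{lemma}
\label{lemghs}
Let $\kappa \subset \Qbar$ be a number field, let $F \subset \kappa((t))$ be a countable subfield, and let $V$ be a rationally connected $F$-variety. Then $F(V)$ embeds over~$F$ into $\kappa_1((t))$ for some finite extension $\kappa_1/\kappa$.
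\end{lemma}

\begin{proof}
Every smooth projective rationally connected variety over $\Qbar((t))$ has a rational point. This is a consequence of the theorem of Graber, Harris, and Starr~\cite{ghs}; see \cite[Th\'eor\`eme~7.5]{ct}. Applying it to a compactification of~$V$ and using the implicit function theorem, we find that $V(\Qbar((t)))\neq\varnothing$. The union of the fields $\kappa_1((t))$ is a henselian discretely valued field with completion~$\Qbar((t))$. Since $V$ is smooth, it has a point in this union (\cite[3.6/10]{blr}), hence in one of the fields $\kappa_1((t))$. Now apply Lemma~\ref{lemgeneric}.
\end{proof}

\subsection{Construction of the curve and of the field}
\label{subseccons}

Let $p$ be a prime number dividing $g-1$; if $g=1$, any prime will do. Choose a number field $\kappa_0 \subset \Qbar$ and an elliptic curve~$E$ over~$\kappa_0$ endowed with an embedding $\mu_p \subset E$. Let $F_0=\kappa_0(t)$, and let $X$ be the $F_0$-torsor under~$E$ induced by the $\mu_p$-torsor $\Spec F_0(t^{1/p})$. By construction $p[X]=0$, and $X$ contains a closed point~$P$ with residue field $F_0(t^{1/p})$. By Lemma~\ref{lemfrob}(i),
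\begin{equation}
\label{nonzero}
[X] \neq 0 \quad \text{in } H^1(\Qbar((t)),E).
\end{equation}

If $g=1$, put $C=X$. Otherwise write $g-1=mp$. The linear system $|(2m-1)P|$ has degree at least~$2$, hence no base point, so it contains a reduced divisor~$D$ disjoint from~$P$. Let $C \to X$ be the double cover obtained by taking the square root of a function with divisor $D-(2m-1)P$. Its branch locus is $P+D$, of degree $2g-2$, so $C$ has genus~$g$. In both cases $C$ dominates~$X$ and has a point over $F_0(t^{1/p})$. We keep the letters $X$ and~$C$ for the curves deduced from these by extension of scalars.

Let $F$ be an extension of~$F_0$. We call an $F$-variety~$V$ \emph{admissible} if it is of one of the following two types:
\begin{enumerate}
\item[(A)] $V$ is rationally connected and $V(F(C))\neq\varnothing$;
\item[(B)] $V$ is the Weil restriction from~$L$ to~$F$ of the variety $\Nrd_{\mathcal{D}}(x)=c$, where $L$ is a finite \'etale $F$-algebra, $\mathcal{D}$ is an Azumaya algebra over~$L$, and $c \in L^\star$.
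\end{enumerate}
A variety of type~(B) is geometrically a product of special linear groups, so all admissible varieties are rationally connected. Both types are preserved by extension of scalars. The reason for including type~(B) is the following theorem of Merkurjev and Suslin (\cite[Corollary~24.9]{sus}; see also \cite[II.\S4.5]{serrecg}): a field of characteristic~$0$ has cohomological dimension~$\leq 2$ if and only if the reduced norm of every central simple algebra over every finite extension is surjective. Equivalently, every variety of type~(B) over it has a rational point.

We define a tower $F_0 \subseteq F_1 \subseteq \cdots$ of finitely generated fields. Fix a surjection $j \mapsto (a(j),b(j))$ from $\N$ onto $\N \times \N$ with $a(j) \leq j$. Once $F_j$ has been constructed, list the admissible $F_j$-varieties, up to isomorphism, as $(V_{j,b})_{b \in \N}$; this is possible because $F_j$ is countable. Then put
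$$
V_j=V_{a(j),b(j)} \otimes_{F_{a(j)}} F_j, \qquad F_{j+1}=F_j(V_j).
$$
Finally, let $k=\bigcup_j F_j$.

The next proposition is the key property of this tower. Each finite stage embeds into a Laurent series field over a number field without ramifying at $t=0$, and one $p$-th root of~$t$ then suffices to accommodate all later stages.

\begin{proposition}
\label{propembed}
Let $j \geq 0$.
\begin{enumerate}
\item[(i)] There exist a finite extension $\kappa/\kappa_0$ and an embedding $F_j \to \kappa((t))$ over~$F_0$.
\item[(ii)] For any such embedding, and any algebraic extension $\kappa'/\kappa$ of cohomological dimension~$\leq 1$, the composite $F_j \to \kappa((t)) \subset \kappa'((t^{1/p}))$ extends to~$k$.
\end{enumerate}
\end{proposition}

\begin{proof}
Assertion~(i) follows from Lemma~\ref{lemghs} by induction on~$j$.

For~(ii), let $\Omega=\kappa'((t^{1/p}))$, and suppose that the embedding has been extended to~$F_i$ for some $i \geq j$. By Lemma~\ref{lemgeneric}, it extends to~$F_{i+1}$ provided that $V_i(\Omega)\neq\varnothing$. If $V_i$ is of type~(B), this holds because $\Omega$ has cohomological dimension~$\leq 2$. Suppose that $V_i$ is of type~(A). As $\Omega$ contains $F_0(t^{1/p})$, the curve~$C$ has an $\Omega$-point. By Lemma~\ref{lemgeneric}, the field $F_i(C)$ embeds into~$\Omega$ over~$F_i$, so again $V_i(\Omega)\neq\varnothing$.
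\end{proof}

\subsection{Proof of Theorem~\ref{thopen}}

Every admissible $k$-variety descends to an admissible variety over some~$F_a$. It is therefore isomorphic to $V_j \otimes_{F_j} k$ for some~$j$, and the generic point of~$V_j$ provides it with a $k$-point. Applied to type~(A), this is assertion~(i). Applied to type~(B), it shows that $k$ has cohomological dimension~$\leq 2$.

Suppose that (ii) fails. Since $C$ dominates~$X$, either $\ob(X)=0$ over~$k$, or $\pi_1(X) \to \Gamma_k$ has a continuous section. Lemma~\ref{lemchain} then provides a class $\eta \in H^1(k,E)$, divisible by every power of~$p$, with $p\eta=[X]$. In particular $p^2\eta=0$. As $H^1(k,E)$ is the direct limit of the groups $H^1(F_j,E)$, there exist an integer~$j$ and a class $\eta_j \in H^1(F_j,E)$ which maps to~$\eta$ and satisfies
$$
p\eta_j=[X] \quad \text{in } H^1(F_j,E).
$$

Choose an embedding $F_j \to \kappa((t))$ as in Proposition~\ref{propembed}(i), and let $\kappa'$ be the field which Lemma~\ref{lemfrob}(ii) attaches to $E$, $\kappa$, and~$p$. By Proposition~\ref{propembed}(ii), the map $F_j \to \kappa'((t^{1/p}))$ factors through~$k$. The image of~$\eta_j$ in $H^1(\kappa'((t^{1/p})),E)$ is thus divisible by every power of~$p$. By Lemma~\ref{lemfrob}(ii) with $w=t^{1/p}$, it vanishes over $\Qbar((t^{1/p}))$.

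This last field has degree~$p$ over $\Qbar((t))$. Taking the corestriction, we find that $p\eta_j=[X]$ vanishes over $\Qbar((t))$. This contradicts~(\ref{nonzero}), and (ii) is proved.

Finally, since $\ob(C)\neq 0$, the field~$k$ cannot have cohomological dimension~$\leq 1$, by \cite[Theorem~3.4.1]{wit}. Its cohomological dimension is therefore equal to~$2$. \qed

\end{document}
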